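\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\begin{document}

\title{Transverse foliations for topological matchbox manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matchbox manifolds are continua which are locally the product of a Euclidean ball and a totally disconnected space. Those with smooth leaves are known to carry transverse Cantor foliations. We prove that every foliated space whose transversals have covering dimension at most one has a transverse foliation. No smoothness, minimality or compactness is assumed, the foliation can be prescribed near a closed set, and the dimension bound is sharp. On a matchbox manifold the transverse foliation is unique up to small isotopy. It follows that every topological matchbox manifold is an inverse limit of branched manifolds, and that every homogeneous one is a McCord solenoid. This removes the smoothness hypothesis from the Clark--Hurder solution of a conjecture of Fokkink and Oversteegen. We also show that all matchbox manifolds of dimension $n$ are smoothable if and only if $n\le 3$.
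\end{abstract}

\maketitle

\section{Introduction and Main Theorems}\label{sec-intro}

A \emph{foliated space} $\fM$ of dimension $n$ is covered by charts $\mR^n\times T$ whose changes of coordinates respect the \emph{plaques} $\mR^n\times\{t\}$. The supremum of the covering dimensions of the \emph{local transversals} $T$ is the \emph{transverse dimension} of $\fM$. A \emph{matchbox manifold} is a compact connected foliated space of transverse dimension zero. A \emph{transverse foliation} of $\fM$ is an atlas whose changes of coordinates are locally products $(x,t)\mapsto(\alpha(x),h(t))$, so that the slices $\{x\}\times T$ also fit together.

This paper shows that a transverse foliation exists whenever the transverse dimension is at most one, and that this bound cannot be raised. The leaves need only be topological manifolds.

Clark, Hurder and Lukina \cite{CHL1,CHL2} constructed transverse Cantor foliations on minimal matchbox manifolds with smooth leaves, using stable Delaunay triangulations for a leafwise Riemannian metric. Alcalde Cuesta, Lozano Rojo and Macho Stadler \cite{ALM} proved that every compact $C^1$ foliated space of transverse dimension zero has a simplicial decomposition into boxes glued by product maps. Lozano Rojo \cite{LR} deduced that each such space is an inverse limit of branched manifolds, with no condition on minimality or holonomy. These are the most general earlier results that we know. They rest on triangulating the leaves, which is not possible in general in the topological category.

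A second line of work concerns codimension one. Siebenmann \cite[\S 6]{Sieb} used the deformation theory of Edwards and Kirby \cite{EK} to construct a foliation transverse to a topological codimension-one foliation of a manifold. There the transversals are intervals. Our main theorem includes both situations, and also allows transversals such as graphs, solenoids or the Menger curve.

\begin{thm}\label{thm-main}
Let $\fM$ be a foliated space of class $C^r$, where $0\le r\le\infty$, of transverse dimension at most one. Then $\fM$ has a transverse foliation of class $C^r$. If such a foliation is given near a closed set $A\subset\fM$, then the one on $\fM$ can be chosen to agree with it near $A$.
\end{thm}

The Big Box Theorem \cite[Theorem 1.3]{CHL1} follows in the same generality; see Corollary~\ref{cor-box}. In transverse dimension zero we also have uniqueness.

\begin{thm}\label{thm-unique}
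Any two transverse foliations of class $C^r$ on a compact foliated space of transverse dimension zero differ by a leafwise $C^r$ isotopy, which can be taken arbitrarily $C^0$-close to the identity.
\end{thm}

Uniqueness fails in transverse dimension one, as linear foliations of rational and irrational slope on the torus show.

The next result extends \cite[Theorems 1.4 and 1.6]{CHL1} and the theorem of \cite{LR} to the case $r=0$.

\begin{thm}\label{thm-branched}
Every matchbox manifold of class $C^r$, $0\le r\le\infty$, is the inverse limit of a sequence of immersions between compact branched $C^r$ manifolds. The fibres of the projections are clopen subsets of the slices of a transverse foliation.
\end{thm}

A \emph{weak solenoid} is the inverse limit of a sequence of finite coverings $M_{\ell+1}\to M_\ell$ of closed connected manifolds. We allow coverings of degree one. It is a \emph{McCord solenoid} if all composites $M_\ell\to M_0$ are normal, and then it is homogeneous \cite{McC}. Clark and Hurder \cite{CH} proved that a homogeneous \emph{smooth} matchbox manifold is a McCord solenoid. This established a strong form of a conjecture of Fokkink and Oversteegen \cite[Conjecture 4]{FO}, under a smoothness assumption which we can now remove.

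\begin{thm}\label{thm-solenoid}
Let $\fM$ be a matchbox manifold of class $C^r$, $0\le r\le\infty$.
\begin{enumerate}
\item If $\fM$ is equicontinuous, then it is a weak solenoid over a closed $C^r$ manifold.
\item If $\fM$ is homogeneous, then it is a McCord solenoid over a closed $C^r$ manifold.
\end{enumerate}
\end{thm}

The case $r=0$ of (1) also removes smoothness from \cite[Theorem 1.1]{CHL1}.

Rogers and Tollefson \cite{RT} showed that a homeomorphism of weak solenoids is homotopic to a map induced by continuous maps between the terms of the towers; see \cite{HL} for recent applications, and \cite{JS} for related results on tiling spaces. Theorem~\ref{thm-unique} gives an isotopy and covering maps instead.

\begin{cor}\label{cor-rigid}
Every $C^r$ diffeomorphism $\varprojlim M_k\to\varprojlim M'_m$ of weak solenoids, and for $r=0$ every homeomorphism, is isotopic to one induced by $C^r$ covering maps $M_{k(m)}\to M'_m$. In particular, $M_0$ and $M_0'$ have a common finite cover.
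\end{cor}

One may ask whether the topological case could be reduced to the smooth one. Calegari \cite{Cal} smoothed the leaves of surface laminations in $3$-manifolds, while Verjovsky \cite{Ver} proposed candidates for non-smoothable solenoids in high dimensions.

\begin{thm}\label{thm-smooth}
Every $C^0$ foliated space of dimension $n\le3$ and transverse dimension zero has a $C^\infty$ structure. For each $n\ge4$ there is a McCord solenoid of dimension $n$, with Cantor transversals, which has no $C^1$ structure. For $n=4$ it can be chosen so that every leaf is smoothable.
\end{thm}

Finally we consider the hypothesis of Theorem~\ref{thm-main}. Fix $n\geq 1$. Say that $T$ has the \emph{extension property} if the conclusions of that theorem hold for all $C^0$ foliated spaces of dimension $n$ whose local transversals are open subsets of $T$.

\begin{thm}\label{thm-sharp}
Let $n\ge1$.
\begin{enumerate}
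\item For each $q\ge2$ there is a closed manifold with a smooth foliation of dimension $n$ and codimension $q$ which has no transverse foliation, even of class $C^0$.
\item A locally path connected, semilocally simply connected space $T$ has the extension property if and only if $\dim T\le1$.
\item The Pontryagin sphere has dimension two and has the extension property.
\end{enumerate}
\end{thm}

Thus the dimension bound is optimal, and it is the exact condition for transversals such as polyhedra and ANRs. By (3), it is not the exact condition for all compacta. We do not have a description of all spaces with the extension property.

\section{Overview of proof}\label{sec-overview}

The construction uses neither metrics nor triangulations. Along a single plaque, two transverse foliations differ by a canonical germ of a family of embeddings, which is the identity on that plaque. The theorem of Edwards and Kirby turns this germ into an isotopy. Over a zero-dimensional set of plaques, these isotopies can be cut off so as to have disjoint supports. Hence any two transverse foliations can be made to agree over such a set. A one-dimensional transversal can be cut into small pieces along zero-dimensional sets, so local solutions can be joined. This use of \cite{EK} is modelled on Siebenmann's treatment of submersions and foliations \cite[\S6]{Sieb}.

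Section~\ref{sec-concepts} gives the definitions, and Sections~\ref{sec-deform} and \ref{sec-construct} carry out the argument just described in one chart. Section~\ref{sec-branched} obtains branched quotients from a transverse foliation by a version of the usual embedding of a compact manifold in Euclidean space. Section~\ref{sec-dynamics} treats the equicontinuous and homogeneous cases. The coding of paths and the use of Effros' theorem there follow ideas of \cite{CH,FO}. Section~\ref{sec-higher} concerns transversals of dimension at least two, and Section~\ref{sec-proofs} assembles the proofs.

Foliated spaces and transversals are locally compact, separable and metrizable. A diffeomorphism is of class $C^r$, which for $r=0$ means a homeomorphism. Families of maps are continuous for the compact-open $C^r$ topology. For $E\subset\mR^n\times T$ we write $E_t=\{x\mid (x,t)\in E\}$. A map of the form $(x,t)\mapsto(g_t(x),t)$ is called \emph{fibred}.

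\section{Foliated spaces}\label{sec-concepts}

\begin{defn}
A \emph{foliated space of class $C^r$} is a space $\fM$ with a maximal atlas of charts $\vp=(\lambda,\pi)\colon U\to\mR^n\times T$, each a homeomorphism onto an open set, whose changes of coordinates are locally of the form $(x,t)\mapsto(f_t(x),h(t))$. Here $h$ is a homeomorphism between open sets of transversals, and $f_t$ is a continuous family of diffeomorphisms onto open sets of $\mR^n$.
\end{defn}

A diffeomorphism of foliated spaces is a homeomorphism taking charts to charts. Every point lies in a chart onto some $\mR^n\times T$. In transverse dimension zero we may take $T$ compact. The plaques are then the path components of the chart, so paths lie locally in plaques and every homeomorphism is a $C^0$ diffeomorphism.

\begin{defn}
Two charts $(\lambda,\pi)$ and $(\lambda',\pi')$ are \emph{aligned} at a point if near that point $\lambda'=\alpha\circ\lambda$, for a diffeomorphism $\alpha$ between open sets of $\mR^n$. A \emph{transverse foliation} $\cH$ of an open set is a maximal family of charts covering it, any two of which are aligned at all common points. Two transverse foliations \emph{agree} at a point if their charts are aligned there, and agree on a set if they agree at each of its points.
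\end{defn}

Agreement is an open condition, so foliations which agree on a set agree near it. Foliations of open sets which agree on the overlaps define a foliation of the union. The \emph{standard} transverse foliation of $\mR^n\times T$ is the one containing the identity chart.

\begin{lemma}\label{lem-glue}
Let $\cH_1,\cH_2$ be defined near closed sets $A_1,A_2$, and agree on $A_1\cap A_2$. Then there is a transverse foliation near $A_1\cup A_2$ which agrees with $\cH_i$ on $A_i$ for $i=1,2$.
\end{lemma}
\proof
Let $O$ be the open set where they agree. The closed sets $A_i\setminus O$ are disjoint, so they have disjoint open neighborhoods $O_i$ in the domains of the $\cH_i$. Use $\cH_i$ on $O_i\cup O$.
\endproof

\begin{lemma}\label{lem-patch}
Let $C\subset X$ be compact, with $X$ locally compact and metrizable, and let $Y$ be Hausdorff. Suppose each point of $C$ is assigned a germ of a continuous map $X\to Y$. Suppose each of these germs has a representative which represents the assigned germs at all points of $C$ in its domain. Then a single map $G$, defined near $C$, has all these germs. If the germs and $G|C$ are injective, then $G$ is injective near $C$.
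\end{lemma}
\proof
Choose finitely many such representatives $G_k$, and compact sets $L_k$ in their domains whose interiors cover $C$. The set of points of $L_k\cap L_l$ where $G_k$ and $G_l$ have different germs is closed and misses $C$. After removing these sets, the maps $G_k|\Int L_k$ fit together to give $G$. If $G$ is not injective near $C$, there are sequences $a_j\ne b_j$ converging to points of $C$ with $G(a_j)=G(b_j)$. The two limits coincide, which contradicts local injectivity.
\endproof

\section{Deformations along plaques}\label{sec-deform}

We use the following theorem, in which $\iota$ denotes the inclusion.

\begin{thm}\cite[Theorem 5.1]{EK}\label{thm-EK}
Let $N$ be a topological manifold without boundary. Let $W\subset N$ be open, $C\subset W$ compact, $D\subset N$ closed, and $D'$ a neighborhood of $D$. There are a compact set $L\subset W$, a neighborhood $P$ of $\iota$ in the space of embeddings $W\to N$, and a continuous map $(g,s)\mapsto g^s$ from $P\times[0,1]$ to that space, such that
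\[
g^0=g,\qquad g^1=\iota\text{ on }C,\qquad g^s=g\text{ off }L,\qquad \iota^s=\iota .
\]
Moreover, if $g=\iota$ on $W\cap D'$, then $g^s=\iota$ on $W\cap D$.
\end{thm}

\begin{lemma}\label{lem-isotopy}
Let $W,C,D,D'$ be as above, with $N=\mR^n$. Let $g_t\colon W\to\mR^n$, for $t$ near $z\in T$, be a continuous family of diffeomorphisms onto open sets, with $g_z=\iota$ and $g_t=\iota$ on $W\cap D'$. Then for $t$ near $z$ and $s\in[0,1]$ there is a continuous family $F_{t,s}$ of diffeomorphisms of $\mR^n$, supported in a fixed compact set $L\subset W$, such that
\[
F_{t,0}=F_{z,s}=\id,\qquad F_{t,1}=g_t\text{ on }C,\qquad F_{t,s}=\id\text{ on }D .
\]
\end{lemma}
\proof
For $r\ge1$, take a smooth function $\beta$ with compact support in $W$ and equal to $1$ on $C$. Set $F_{t,s}(x)=x+s\beta(x)(g_t(x)-x)$. For $t$ near $z$ this map is $C^1$-close to the identity, hence a diffeomorphism.

For $r=0$, apply Theorem~\ref{thm-EK} to a compact neighborhood $C^+\subset W$ of $C$. Take $t$ so close to $z$ that $g_t\in P$ and $g_t(C)\subset C^+$. An isotopy of open embeddings which is fixed off a compact set has constant image. So $F_{t,s}=(g_t^s)^{-1}\circ g_t$ is a homeomorphism of $W$ supported in $L$, and we extend it by the identity. It is continuous in $(t,s,x)$, since on $L$ it has closed graph and takes values in $L$. For $x\in C$ we have $g_t^1(g_t(x))=g_t(x)$, so $F_{t,1}(x)=g_t(x)$. The other properties are immediate.
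\endproof

The next proposition is the basic step. Note that $T$ is arbitrary, and only $Z$ is zero-dimensional.

\begin{prop}\label{prop-straight}
Let $Z\subset T$ be compact with $\dim Z\le0$. Let $C\subset\mR^n\times Z$ be compact and $A\subset\mR^n\times T$ closed. Let $\cH_0,\cH_1$ be transverse foliations of an open set $O\supset C$ which agree on $A\cap C$. Then there is an isotopy $\Phi_s$ of fibred diffeomorphisms of $\mR^n\times T$, starting at the identity and supported in a compact subset of $O\setminus A$, such that $(\Phi_1)_*\cH_0$ agrees with $\cH_1$ on $C$. It can be taken arbitrarily $C^0$-close to the identity.
\end{prop}
\proof
Fix $z\in Z$. For $x\in C_z$, let $\lambda_{i,t}(\cdot)=\lambda_i(\cdot,t)$ be the leafwise coordinate of a chart of $\cH_i$ at $(x,z)$. A fibred germ $G=(g_t)$ at $(x,z)$ carries $\cH_0$ to $\cH_1$ exactly when $\lambda_{1,t}\circ g_t=\alpha\circ\lambda_{0,t}$ for some $\alpha$ independent of $t$. If we also require $g_z=\id$, there is exactly one such germ, namely
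\begin{equation}\label{eq-germ}
g_t=\lambda_{1,t}^{-1}\circ\lambda_{1,z}\circ\lambda_{0,z}^{-1}\circ\lambda_{0,t}.
\end{equation}
By uniqueness, it is the identity germ if $\cH_0$ and $\cH_1$ agree at $(x,z)$. Also by uniqueness, Lemma~\ref{lem-patch} applies along $C_z\times\{z\}$. We obtain a fibred open embedding $G$ of a neighborhood $W\times V\subset O$ of $C_z\times\{z\}$, with $g_z=\iota$, which carries $\cH_0$ to $\cH_1$.

After shrinking $V$, the map $G$ is the identity on $D''\times V$ for some open $D''\supset A_z\cap C_z$. The closed set $A_z\setminus D''$ misses $C_z$, so we can shrink $W$ to get $\overline W\cap A_z\subset D''$. Then $D'=D''\cup(\mR^n\setminus\overline W)$ is an open neighborhood of $A_z$, and $g_t=\iota$ on $W\cap D'$.

Choose a closed neighborhood $D\subset D'$ of $A_z$ and a compact neighborhood $C^+\subset W$ of $C_z$. Lemma~\ref{lem-isotopy}, applied to $C^+$, gives $F^z_{t,s}$ and $L$. Since $A$ is closed, $C$ and $L$ are compact, and $F^z_{z,s}=\id$, there is an open neighborhood $V_z\subset V$ of $z$ on which $F^z_{t,s}$ is as close to the identity as desired and
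\begin{equation}\label{eq-slices}
A_t\cap L\subset\Int D,\qquad C_t\subset F^z_{t,1}(\Int C^+).
\end{equation}

As $Z$ is compact and zero-dimensional, it is a disjoint union of compact sets $Z_1,\dots,Z_m$ with $Z_j\subset V_{z_j}$ for suitable points $z_j$. Choose continuous functions $\chi_j\colon T\to[0,1]$ with pairwise disjoint compact supports, such that $\chi_j$ is supported in $V_{z_j}$ and equals $1$ near $Z_j$. Define
\[
\Phi_s(x,t)=\bigl(F^{z_j}_{t,\,s\chi_j(t)}(x),\,t\bigr)\quad\text{for }t\in\operatorname{supp}\chi_j ,
\]
and let $\Phi_s$ be the identity elsewhere. By the first inclusion in \eqref{eq-slices}, its support is a compact subset of $O\setminus A$. By the second, each point of $C$ over $Z_j$ is the image under $\Phi_1$ of a point near which $\Phi_1$ equals the map $G$ belonging to $z_j$. Hence $(\Phi_1)_*\cH_0$ agrees with $\cH_1$ there.
\endproof

\section{Constructions of transverse foliations}\label{sec-construct}

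\subsection{Extension over a box}

\begin{prop}\label{prop-extend}
Let $K\subset\mR^n$ and $S\subset T$ be compact, with $\dim S\le1$. Let $\cH$ be a transverse foliation near a closed set $A\subset\mR^n\times T$. Then there is a transverse foliation near $K\times S$ which agrees with $\cH$ on $A\cap(K\times S)$.
\end{prop}
\proof
We may assume $A\subset K\times S$. Call a compact set $S'\subset S$ \emph{good} if the conclusion holds for $K\times S'$. It suffices to show that each point of $S$ has a good neighborhood in $S$, and that a union of two good sets is good.

\emph{Step 1.} Let $z\in S$. Apply Proposition~\ref{prop-straight} with $Z=\{z\}$ and $C=A_z\times\{z\}$, with the standard foliation as $\cH_0$, with $\cH_1=\cH$, and with the closed set of that proposition empty. The image of the standard foliation under $\Phi_1$ is defined on all of $\mR^n\times T$ and agrees with $\cH$ near $C$. As $A$ is compact, it agrees with $\cH$ on the part of $A$ over some neighborhood of $z$.

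\emph{Step 2.} Let $S_1,S_2$ be good, with corresponding foliations $\cH_1,\cH_2$. By compactness, $S_i$ has an open neighborhood $V_i$ such that $\cH_i$ is defined near $K\times V_i$ and agrees with $\cH$ on $A\cap(K\times V_i)$.

Put $X=S_1\cup S_2$. Since $\dim X\le1$, the disjoint closed sets $X\setminus V_1$ and $X\setminus V_2$ are separated in $X$ by a closed set $Z$ of dimension at most zero \cite{HW}. Thus $X=S_1'\cup S_2'$, with $S_i'\subset V_i$ compact and $S_1'\cap S_2'=Z$.

The foliations $\cH_1$ and $\cH_2$ are defined near $C=K\times Z$ and agree on $A\cap C$. Proposition~\ref{prop-straight} gives a fibred diffeomorphism $\Phi_1$, compactly supported in their common domain and away from $A$, such that $\cH_1'=(\Phi_1)_*\cH_1$ agrees with $\cH_2$ on $K\times Z$. The foliation $\cH_1'$ has the same domain as $\cH_1$, and it still agrees with $\cH$ on $A\cap(K\times S_1')$. Now apply Lemma~\ref{lem-glue} to $\cH_1'$ near $K\times S_1'$ and $\cH_2$ near $K\times S_2'$.
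\endproof

\subsection{Smoothing over a box}

Let $\cH$ be a $C^0$ transverse foliation. A \emph{smoothing} of $\cH$ over an open set is a family of its charts, covering that set, for which the aligning maps $\alpha$ are $C^\infty$. Two smoothings agree at a point if their charts are related in this way near it. Lemma~\ref{lem-glue} holds for smoothings, with the same proof.

\begin{prop}\label{prop-smoothing}
Let $n\le3$, and let $T$ be compact and zero-dimensional. A smoothing of the standard foliation, given near a compact set $A\subset\mR^n\times T$, agrees on $A$ with a smoothing over all of $\mR^n\times T$.
\end{prop}
\proof
Fix $z\in T$. Cover $A_z\times\{z\}$ by finitely many open sets $W_k\times V$, on each of which a chart of the smoothing has leafwise coordinate $\alpha_k(x)$, independent of $t$. The maps $\alpha_k$ define a smooth structure $\sigma$ on $W=\bigcup W_k$. Take $V$ clopen and so small that $A_t\subset W$ for $t\in V$.

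In dimensions at most three, a homeomorphism of smooth manifolds can be approximated by a smooth diffeomorphism, to within any positive continuous function \cite[Theorem 6.3]{Mun}. So there is a smooth diffeomorphism $f$ from $(W,\sigma)$ onto the standard $W$ with $|f(x)-x|<\operatorname{dist}(x,\mR^n\setminus W)$. It extends by the identity to a homeomorphism of $\mR^n$. Pulling back the standard structure extends $\sigma$ to $\mR^n$, and this gives the required smoothing over $\mR^n\times V$. Finally, partition $T$ into finitely many clopen sets, each contained in such a $V$.
\endproof

\subsection{Big boxes}

\begin{cor}\label{cor-box}
Let $\fM$ have a transverse foliation $\cH$. Let $\widetilde K$ be a compact subset of the holonomy cover $\widetilde L$ of a leaf, and suppose that $\widetilde K$ projects injectively to $\fM$. Let $w_0\in T$ represent the leaf in some local transversal. Then the projection of $\widetilde K=\widetilde K\times\{w_0\}$ extends to an open embedding in $\fM$ of a neighborhood of this set in $\widetilde L\times T$, which takes product charts to charts of $\cH$.
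\end{cor}
\proof
Let $\widetilde y\in\widetilde K$ project to $y$, and let $\vp=(\lambda,\pi)$ be a chart of $\cH$ at $y$. The point $\widetilde y$ determines a holonomy germ $h$ from $w_0$ to $\pi(y)$. Consider the germ $(\widetilde y',w)\mapsto\vp^{-1}(\lambda(y'),h(w))$ at $(\widetilde y,w_0)$, where $y'$ is the projection of $\widetilde y'$. It does not depend on $\vp$, because the charts of $\cH$ are aligned. Apply Lemma~\ref{lem-patch}.
\endproof

\section{Branched quotients}\label{sec-branched}

In this section and the next, $\fM$ is a matchbox manifold with a metric $d$ and a transverse foliation $\cH$. Let $B$ be the open unit ball of $\mR^n$. Choose finitely many charts $\vp_i=(\lambda_i,\pi_i)$ of $\cH$ onto $\mR^n\times T_i$, with $T_i$ compact, such that the sets $U_i=\vp_i^{-1}(B\times T_i)$ cover $\fM$. Put $Q_i=\overline U_i$. By Lebesgue's lemma, every sufficiently small $\e_0>0$ has these properties:
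\begin{itemize}
\item[(a)] each set of diameter at most $3\e_0$ lies in some $U_i$;
\item[(b)] on each subset of $Q_i\cap Q_j$ of diameter at most $3\e_0$ we have $\lambda_j=\alpha\circ\lambda_i$ and $\pi_j=h\circ\pi_i$, where $\alpha$ is a diffeomorphism between open sets and $h$ is injective.
\end{itemize}
For $\e\le\e_0$, let $\cV(\e)$ be the set of pairs $(x,y)$ with $d(x,y)\le\e$ and $\lambda_i(x)=\lambda_i(y)$ for one, and hence every, $i$ with $x,y\in Q_i$. We call these pairs \emph{vertical}. The set $\cV(\e)$ is compact.

The following is a version of Williams' notion of a nonsingular branched manifold \cite{Wil} which makes sense for $r=0$. No triangulation is required.

\begin{defn}\label{def-branched}
A compact \emph{branched $C^r$ manifold} is a compact metrizable space with a finite open cover $\{O_i\}$ and continuous maps $\Lambda_i\colon O_i\to B$, such that:
\begin{enumerate}
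\item $O_i$ is a finite union of sets, each mapped homeomorphically onto $B$ by $\Lambda_i$;
\item near each point of $O_i\cap O_j$ we have $\Lambda_j=\alpha\circ\Lambda_i$, for a diffeomorphism $\alpha$ between open sets of $\mR^n$.
\end{enumerate}
An \emph{immersion} is a continuous map which is locally given by such a diffeomorphism in the coordinates $\Lambda_i$.
\end{defn}

Fix a smooth function $\beta\ge0$ on $\mR^n$ which is positive exactly on $B$. For a clopen set $P\subset T_i$, define a continuous map $f_P\colon\fM\to\mR\times\mR^n$ by
\[
f_P=\bigl(\beta(\lambda_i),\ \beta(\lambda_i)\,\lambda_i\bigr)\ \text{ on }\pi_i^{-1}(P),\qquad f_P=0\ \text{ elsewhere}.
\]
Choose successively finer clopen partitions $\mathcal P_\ell$, $\ell\ge0$, of the disjoint union of the $T_i$. We require that each piece lie in one $T_i$ and that the mesh tend to zero. Set $F_\ell=(f_P)_{P\in\mathcal P_\ell}$.

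If $x\in U_i$ and $F_\ell(x)=F_\ell(y)$, then $y\in U_i$, $\lambda_i(x)=\lambda_i(y)$, and $\pi_i(x)$ and $\pi_i(y)$ lie in the same piece. So the diameters of the fibres of $F_\ell$ tend to zero uniformly. Discarding some initial terms, we assume that they are less than $\e_0$. Then any two points of a fibre form a vertical pair.

\begin{lemma}\label{lem-tlc}
For each $\ell$ and $i$ there is a finite clopen partition of $T_i$, over whose pieces $F_\ell\circ\vp_i^{-1}(x,t)$ is independent of $t$ for all $x\in\overline B$. Consequently there is $\eta_\ell>0$ such that $F_\ell(x)=F_\ell(y)$ for all $(x,y)\in\cV(\eta_\ell)$.
\end{lemma}
\proof
The charts are aligned, and $f_P$ has compact support in the open set $\pi_j^{-1}(P)$, where $P\subset T_j$. So near each point of $Q_i$ the map $F_\ell$ depends on $\lambda_i$ alone. The first claim follows from compactness of $\overline B$ and $T_i$. The second follows from (a) and the uniform continuity of $\pi_i$ on $Q_i$.
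\endproof

\begin{prop}\label{prop-branched}
The spaces $F_\ell(\fM)$ are branched $C^r$ manifolds, they form an inverse sequence of immersions, and $\fM\cong\varprojlim F_\ell(\fM)$. Each fibre of $F_\ell$ has the form $\vp_i^{-1}(\{x\}\times P)$ with $P$ clopen.
\end{prop}
\proof
The open set $U_i$ is a union of fibres. So $O_i=F_\ell(U_i)$ is open in $F_\ell(\fM)$, and $\lambda_i$ descends to a continuous map $\Lambda_i\colon O_i\to B$. Lemma~\ref{lem-tlc} gives condition (1) of Definition~\ref{def-branched} and the description of the fibres. Each point of $O_i\cap O_j$ has a neighborhood whose preimage has diameter less than $3\e_0$, so (b) gives condition (2).

Summing coordinates over the pieces of $\mathcal P_{\ell+1}$ contained in each piece of $\mathcal P_\ell$ defines a map $F_{\ell+1}(\fM)\to F_\ell(\fM)$. It commutes with the maps $\Lambda_i$, so it is an immersion. The induced map from $\fM$ to the inverse limit is onto by compactness, and injective because the fibres shrink to points.
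\endproof

If the transversals are perfect, the fibres of $F_\ell$ are Cantor sets. They then form a transverse Cantor foliation in the sense of \cite{CHL1}, with leaf space $F_\ell(\fM)$.

\section{Dynamics of matchbox manifolds}\label{sec-dynamics}

\subsection{Lifting paths}

Consider a finite cover of $\fM$ by open boxes $U_j'$, relatively compact in charts with transverse coordinates $\pi_j'$. Suppose that each plaque of one box meets at most one plaque of any other box, so that there are transition maps $h_{kj}$ between open sets of the transversals. As in \cite[Definition 5.1]{CHL1}, $\fM$ is \emph{equicontinuous} if, for such a cover, the family of all composites of the maps $h_{kj}$ is uniformly equicontinuous. We need only the following consequence.
\begin{itemize}
\item[(L)] For each $0<\eta<\e_0$ there is $\delta>0$ such that, for every $(x,y)\in\cV(\delta)$ and every path $\gamma$ starting at $x$, there is a path $\gamma'$ starting at $y$ with $(\gamma(s),\gamma'(s))\in\cV(\eta)$ for all $s$.
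\end{itemize}

\begin{lemma}\label{lem-equi}
If $\fM$ is equicontinuous and $\e_0$ is small enough, then {\rm(L)} holds.
\end{lemma}
\proof
Choose $\e_0$ so that each set of diameter at most $3\e_0$ lies in some $U_j'$. As in (b), we can also arrange that $\pi_i$ is a function of $\pi_j'$ on such subsets of $Q_i\cap\overline{U_j'}$. On the compact set of vertical pairs in $\overline{U_j'}$, the function $d(x,y)$ and the distance from $\pi_j'(x)$ to $\pi_j'(y)$ then have the same zeros. Hence each is uniformly small when the other is.

A path in $\cV(\e_0)$ can be subdivided so that on each piece both of its components lie in one $U_j'$. Their transverse coordinates are therefore transported by the same composite of transition maps. So there is $\delta\le\eta$ such that every path in $\cV(\e_0)$ which starts in $\cV(\delta)$ stays in $\cV(\eta)$.

By uniform continuity there is $\kappa>0$ with the following property. Let $(x,y)\in\cV(\eta)$, let $\gamma$ be a path from $x$ of diameter at most $\kappa$, and let $U_i$ contain the closed $\e_0$-ball about $x$. Then $\gamma$ and $\vp_i^{-1}(\lambda_i\circ\gamma,\pi_i(y))$ form a path in $\cV(\e_0)$. Now cut an arbitrary path into pieces of diameter at most $\kappa$, and lift the pieces in turn. By the previous paragraph, the pair is still in $\cV(\eta)$ after each step.
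\endproof

\begin{lemma}\label{lem-effros}
Let $\fM$ be homogeneous. For each $0<\eta<\e_0$ there is $\delta>0$ such that, for every $(x,y)\in\cV(\delta)$, there is a continuous map $k\colon\fM\to\fM$ with $k(x)=y$ and $(z,k(z))\in\cV(\eta)$ for all $z$. In particular {\rm(L)} holds, with $\gamma'=k\circ\gamma$.
\end{lemma}
\proof
For $d(z,z')\le\rho$ set $[z,z']=\vp_i^{-1}(\lambda_i(z),\pi_i(z'))$, where $U_i$ contains the closed $\e_0$-ball about $z$. If $\rho$ is small, then $(z,[z,z'])\in\cV(\eta)$. By (b), the point $[z,z']$ does not depend on $i$. By (a), one index $i$ serves for all $z$ in a small open set, so the bracket is continuous. For a vertical pair, $[z,z']=z'$.

Effros' theorem \cite{Eff} gives $0<\delta\le\rho$ such that, whenever $d(x,y)\le\delta$, some homeomorphism $g$ takes $x$ to $y$ and moves no point more than $\rho$. Set $k(z)=[z,g(z)]$.
\endproof

\subsection{Towers of coverings}

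\begin{prop}\label{prop-tower}
If {\rm(L)} holds, then $\fM$ is the inverse limit of a tower of finite coverings of closed $C^r$ manifolds.
\end{prop}
\proof
Write $x\sim_\ell y$ if the paths starting at $x$ and the paths starting at $y$ give the same set of paths when composed with $F_\ell$. This is an equivalence relation, it implies $F_\ell(x)=F_\ell(y)$, and $\sim_{\ell+1}$ refines $\sim_\ell$. By (L) and Lemma~\ref{lem-tlc}, there is $\delta_\ell>0$ such that all pairs in $\cV(\delta_\ell)$ are equivalent.

The map $F_\ell$ is injective on each plaque of $U_i$. So a path is determined by its initial point and its composite with $F_\ell$. Suppose that $x\sim_\ell y$, and that $\gamma,\gamma'$ are paths from $x,y$ with $F_\ell\circ\gamma=F_\ell\circ\gamma'$. Considering prolongations of these paths, we see that $\gamma(1)\sim_\ell\gamma'(1)$.

Identify $U_i$ with $B\times T_i$. It is a union of equivalence classes, and equivalent points of $U_i$ have the same first coordinate. The previous paragraph shows that the relation $(x,t)\sim_\ell(x,t')$ does not depend on $x\in B$. It thus defines an equivalence relation on $T_i$. The classes are open, by the choice of $\delta_\ell$, and hence finite in number.

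So the image of $U_i$ in $M_\ell=\fM/\!\sim_\ell$ is an open set which is a finite disjoint union of copies of $B$. The coordinate changes are $C^r$ by condition (2) of Definition~\ref{def-branched}. Two inequivalent points either have different images under $F_\ell$ or lie in a common $U_i$, so $M_\ell$ is Hausdorff. Thus $M_\ell$ is a closed connected $C^r$ manifold. The local description shows that $p_\ell\colon\fM\to M_\ell$ is a bundle with totally disconnected fibre, and that $M_{\ell+1}\to M_\ell$ is a finite covering. The fibres of $p_\ell$ shrink to points, so $\fM\cong\varprojlim M_\ell$.
\endproof

\begin{prop}\label{prop-mccord}
If $\fM$ is homogeneous, then the tower can be chosen to consist of normal coverings of its base.
\end{prop}
\proof
Start from the tower above, and fix $x_0\in\fM$. Let $X_\ell$ be the fibre of $p_\ell$ through $x_0$. The group $\Gamma_0=\pi_1(M_0,p_0(x_0))$ acts on $X_0$ by path lifting. The stabilizer $\Gamma_\ell$ of $X_\ell$ is the subgroup corresponding to $M_\ell$.

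Apply Lemma~\ref{lem-effros} with $\eta\leq\delta_0$, and choose $b$ so that $X_b$ has diameter at most the resulting $\delta$. For each $y\in X_b$ we get a continuous map $k_y$ with $k_y(x_0)=y$ and $p_0\circ k_y=p_0$. Its restriction to $X_0$ therefore commutes with $\Gamma_0$.

Fix $m\ge b$. The set $X_b$ is a finite union of fibres $Y_1,\dots,Y_q$ of $p_m$, each open in $X_0$. Let $N_m$ be the kernel of the action of $\Gamma_b$ on the set of these fibres. Then $N_m$ is normal of finite index in $\Gamma_b$, and $N_{m+1}\subset N_m\subset\Gamma_m$.

Pick $y_a\in Y_a$, and choose $m'\ge m$ so large that $k_{y_a}(X_{m'})\subset Y_a$ for all $a$. For $g\in\Gamma_{m'}$ we have $g\,y_a=k_{y_a}(g\,x_0)\in Y_a$. Hence $\Gamma_{m'}\subset N_m$. The chains $(\Gamma_m)$ and $(N_m)$ thus interlace, so the corresponding towers of pointed coverings of $M_b$ have the same inverse limit.
\endproof

\section{Transversals of higher dimension}\label{sec-higher}

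In this section $r=0$, and $N$ is a closed connected $n$-manifold.

\subsection{Flat bundles}

Let $\cH$ be a transverse foliation of $N\times T$, whose leaves are the sets $N\times\{t\}$. A \emph{trivialization} over an open set $V\subset T$ is a continuous map $g\colon V\to\Homeo(N)$ whose fibred map carries the standard foliation to $\cH$.

\begin{lemma}\label{lem-flat}
Near each $z\in T$ there is a trivialization with $g_z=\id$. If $g,g'$ are trivializations, then $g^{-1}g'$ is locally constant. Hence the germs of trivializations form a covering space of $T$.
\end{lemma}
\proof
Patch the germs \eqref{eq-germ} along $N\times\{z\}$. The resulting open embeddings $g_t\colon N\to N$ are onto, as $N$ is closed and connected. The fibred map of $g^{-1}g'$ preserves the standard foliation, so it is independent of $t$ near each point. As $N$ is compact, $g^{-1}g'$ is locally constant.
\endproof

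\begin{prop}\label{prop-converse}
Let $T$ be locally path connected and semilocally simply connected, with $\dim T\ge2$. Then $T$ does not have the extension property.
\end{prop}
\proof
By the countable sum theorem, there is a compact set $S$ with $\dim S\ge2$ inside a path connected open set $V$ whose loops are contractible in $T$. There are a closed set $A\subset S$ and a map $f\colon A\to S^1$ which does not extend to $S$ \cite[Theorem VI\,4]{HW}. Extend $f$ to a neighborhood of $A$ in $T$. Let $N=\mT^n$, and let $R_t$ multiply the first coordinate of $N$ by $f(t)$. The maps $R_t$ carry the standard foliation to a transverse foliation near $N\times A$.

Suppose that this foliation agrees on $N\times A$ with one defined on $N\times T$. The covering space of Lemma~\ref{lem-flat} has a section over $V$, which gives a trivialization $g$ over $V$. The map $t\mapsto R_t^{-1}g_t$ is locally constant on $A$. Let $u(t)$ and $c(t)$ be the first coordinates of $g_t(1)$ and $R_t^{-1}g_t(1)$. Then $f=u/c$ on $A$. The map $u$ is defined on $S$, and $c|A$ extends to $S$ because it has finite image. So $f$ extends to $S$, a contradiction.
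\endproof

\begin{lemma}\label{lem-match}
Let $Z\subset T$ and $D\subset N$ be compact. Let $\cH_0$ be defined on $N\times T$, and $\cH_1$ near $N\times Z$. Suppose that they agree on $D\times Z$, and that they induce the same transverse foliation of the subspace $N\times Z$. Then a fibred homeomorphism of $N\times T$, equal to the identity on $D\times T$, carries $\cH_0$ to a foliation which agrees with $\cH_1$ on $N\times Z$.
\end{lemma}
\proof
Near $z\in Z$ set $k_t=g_{1,t}\,g_{0,t}^{-1}$, where $g_i$ is a trivialization of $\cH_i$ with $g_{i,z}=\id$. This is the unique germ at $z$ which carries $\cH_0$ to $\cH_1$ and has $k_z=\id$. By hypothesis, $k_t=\id$ for all $t\in Z$ near $z$. So Lemma~\ref{lem-patch} gives a continuous map $k\colon V\to\Homeo(N)$ on a neighborhood $V$ of $Z$, with $k|Z=\id$, which carries $\cH_0$ to $\cH_1$.

By the uniqueness of the germs \eqref{eq-germ}, we can shrink $V$ so that all the $k_t$ are the identity on a neighborhood $D'$ of $D$. Shrink $V$ further so that they lie in the set $P$ of Theorem~\ref{thm-EK}, with $W=C=N$. Take a continuous function $\chi\colon T\to[0,1]$ equal to $0$ near $Z$ and to $1$ off a compact subset of $V$. The family $(k_t)^{\chi(t)}$, extended by the identity, is the required homeomorphism.
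\endproof

\subsection{The Pontryagin sphere}

Let $\Sigma_0$ be a triangulated $2$-sphere. Form $\Sigma_{k+1}$ from $\Sigma_k$ by replacing a disk in the interior of each triangle by a once-punctured torus. Map $\Sigma_{k+1}$ to $\Sigma_k$ by collapsing each of these onto its disk. Triangulate $\Sigma_{k+1}$ with the old $1$-skeleton as a subcomplex, and so finely that the images of the triangles in $\Sigma_0,\dots,\Sigma_{k+1}$ have diameter less than $2^{-k}$.

The \emph{Pontryagin sphere} is $T=\varprojlim\Sigma_k$. The bonding maps have degree one, so $\check H^2(T;\mZ)=\mZ$ and $\dim T=2$.

The $1$-skeleton of $\Sigma_k$ lifts homeomorphically to its preimage $Z_k\subset T$. The preimage $T_\Delta$ of a triangle $\Delta$ of $\Sigma_k$ meets $Z_k$ in the circle $\partial\Delta$, and $T_\Delta\setminus\partial\Delta$ is open in $T$. The diameters of the sets $T_\Delta$ tend to zero as $k\to\infty$. The preimages of $\Delta$ in the surfaces $\Sigma_j$ have unbounded genus. So $T_\Delta$ maps to every compact connected orientable surface with boundary $\partial\Delta$, by a map which is the identity on $\partial\Delta$.

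We use the theorem of Mather and Thurston \cite{Mat,Thu} that the classifying space for compactly supported topological foliated products is acyclic; see also \cite[Corollary 7.9]{Kup}. In degree one it says the following.
\begin{itemize}
\item[(MT)] Let $U$ be the interior of a compact smooth manifold. A $C^0$ transverse foliation of $U\times S^1$ which is standard off a compact set extends to one of $U\times\Sigma$, standard off a compact set, for some compact connected orientable surface $\Sigma$ with boundary $S^1$.
\end{itemize}

\begin{prop}\label{prop-pont}
Let $T$ be the Pontryagin sphere. A transverse foliation $\cH$, given near a compact set $A\subset\mR^n\times T$, agrees on $A$ with a transverse foliation of $S^n\times T$.
\end{prop}
\proof
Let $A'\subset\mR^n\times T$ be a compact neighborhood of $A$ in the domain of $\cH$. Let $z\in T$. Step 1 of Proposition~\ref{prop-extend} does not use the dimension hypothesis. It gives a neighborhood $V$ of $z$ and a fibred change of coordinates on $S^n\times T$, after which $\cH$ is standard on the part of $A'$ over $V$. In these coordinates choose a compact smooth domain $D\subset\mR^n$, possibly empty, and shrink $V$, so that
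\[
A_t\subset\Int D\quad\text{and}\quad D\subset A'_t\qquad\text{for all }t\in V.
\]
Fix $k$ so large that each $T_\Delta$ lies in one of these sets $V$.

The graph $Z_k$ has dimension one. Applying Proposition~\ref{prop-extend} and Lemma~\ref{lem-glue} in two charts of $S^n$, we get a foliation $\cH'$ near $A'\cup(S^n\times Z_k)$ which agrees with $\cH$ on $A'$.

Fix $\Delta$, and use the coordinates and the set $D$ belonging to it. The foliation induced by $\cH'$ on $S^n\times\partial\Delta$ is standard near $D\times\partial\Delta$. By (MT) with $U=S^n\setminus D$, it extends to a foliation of $S^n\times\Sigma$ which is standard near $D\times\Sigma$. Pull this back by a map $T_\Delta\to\Sigma$ which is the identity on $\partial\Delta$.

By Lemma~\ref{lem-match}, we can modify the result to agree with $\cH'$ near $S^n\times\partial\Delta$ in $S^n\times T_\Delta$. It remains standard on $\Int D\times T_\Delta$, so it agrees with $\cH$ on the part of $A$ over $T_\Delta\setminus\partial\Delta$. These foliations over the open sets $T_\Delta\setminus\partial\Delta$ fit together with $\cH'$ over a small neighborhood of $Z_k$.
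\endproof

\section{Proofs of the main theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-main}}\label{subsec-main}
Choose compact boxes $Q_1,Q_2,\dots$ whose interiors cover $\fM$, each of the form $K\times S$ in a chart onto some $\mR^n\times T$. Put $A_0=A$ and $A_k=A_{k-1}\cup Q_k$. Let $\cH_0$ be the given foliation near $A$, which may be empty.

Suppose that $\cH_{k-1}$ is defined near $A_{k-1}$. Proposition~\ref{prop-extend} gives a foliation near $Q_k$ which agrees with it on $A_{k-1}\cap Q_k$. Lemma~\ref{lem-glue} then gives $\cH_k$ near $A_k$, agreeing with $\cH_{k-1}$ on $A_{k-1}$. The foliations $\cH_k|\Int Q_k$ agree on overlaps. They define a transverse foliation of $\fM$ which agrees with $\cH_0$ on $A$. \qed

\subsection{Proof of Theorem~\ref{thm-unique}}
Cover the space by finitely many boxes $Q_k=\overline B\times T_k$, with $T_k$ compact and zero-dimensional. Suppose that the two foliations agree on $Q_1\cup\dots\cup Q_{k-1}$. Apply Proposition~\ref{prop-straight} in the $k$-th chart, with $Z=T_k$, with $C=Q_k$, and with $A$ the part of that union lying in the chart. The isotopy extends by the identity, and it makes the foliations agree on $Q_1\cup\dots\cup Q_k$. Compose these finitely many isotopies, each of which is as small as we wish. \qed

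\subsection{Proofs of Theorems~\ref{thm-branched} and \ref{thm-solenoid}}
Theorem~\ref{thm-main} provides the transverse foliation assumed in Sections~\ref{sec-branched} and \ref{sec-dynamics}. Theorem~\ref{thm-branched} is then Proposition~\ref{prop-branched}. Part (1) of Theorem~\ref{thm-solenoid} follows from Lemma~\ref{lem-equi} and Proposition~\ref{prop-tower}. Part (2) follows from Lemma~\ref{lem-effros} and Propositions~\ref{prop-tower} and \ref{prop-mccord}. \qed

\subsection{Proof of Corollary~\ref{cor-rigid}}
Let $p_k$ and $p'_m$ be the projections. Each solenoid has a canonical transverse foliation, whose leafwise coordinates are pulled back from any term of its tower. By Theorem~\ref{thm-unique}, the given map is isotopic to a diffeomorphism $f$ carrying the first foliation to the second.

Then $p'_m\circ f$ is locally of the form $\alpha\circ p_0$, with $\alpha$ a local diffeomorphism from $M_0$ to $M'_m$. For large $k$, the fibres of $p_k$ are smaller than a Lebesgue number for these local descriptions. So $p'_m\circ f=c_m\circ p_k$, where $c_m\colon M_k\to M'_m$ is a local diffeomorphism of closed connected manifolds, hence a covering. The maps $c_m$ induce $f$. \qed

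\begin{remark}{\rm
Let $f$ be an orientation-preserving diffeomorphism of $S^6$, with class $\Sigma_f$ in the group $\Theta_7\cong\mZ/28$ of homotopy spheres. Verjovsky \cite[Example 1]{Ver} conjectured that, when $\Sigma_f\neq 0$, the $p$-adic solenoids over its mapping torus and over $S^6\times S^1$ are not diffeomorphic. The terms of the first tower are $(S^6\times S^1)\,\#\,p^k\Sigma_f$, and the inertia group of $S^6\times S^1$ is trivial \cite{Sch}. So by Corollary~\ref{cor-rigid}, the solenoids are $C^\infty$ diffeomorphic in the sense of Section~\ref{sec-concepts} exactly when the order of $\Sigma_f$ is a power of $p$. In particular, the conjecture holds in this sense for every prime when $\Sigma_f$ is a generator.}
\end{remark}

\subsection{Proof of Theorem~\ref{thm-smooth}}
Let $n\le3$, and choose a $C^0$ transverse foliation $\cH$. Run the induction of Section~\ref{subsec-main} for smoothings, in charts of $\cH$ with compact transversals, using Proposition~\ref{prop-smoothing} in place of Proposition~\ref{prop-extend}. The result is a smoothing of $\cH$ over the whole space, which is a $C^\infty$ atlas.

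Let $n\ge4$. We use standard facts from \cite{FQ}. Let $E$ be Freedman's $E_8$-manifold, and let $N_k$ be the cyclic cover of degree $3^k$ of $(S^1\times S^3)\,\#\,E$. Then $N_k$ is the connected sum of $S^1\times S^3$ and $3^k$ copies of $E$. By additivity, its Kirby--Siebenmann class is nonzero. The class of $N_k\times\mT^{n-4}$ is its pullback, and so is also nonzero. Hence none of these manifolds is smoothable.

The McCord solenoid $\fM=\varprojlim\,(N_k\times\mT^{n-4})$ is homogeneous and has Cantor transversals. Suppose that it has a $C^1$ structure. By Theorem~\ref{thm-solenoid}, it is then a solenoid over a $C^1$ manifold $M_0'$. By Corollary~\ref{cor-rigid} with $r=0$, some $N_k\times\mT^{n-4}$ covers $M_0'$ and so is smoothable, a contradiction. For $n=4$ the leaves are connected noncompact $4$-manifolds, and these are smoothable by Quinn's theorem. \qed

\subsection{Proof of Theorem~\ref{thm-sharp}}
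For (1), use the Hopf map to fibre $S^3\times\mT^{n-1}\times\mT^{q-2}$ over $S^2\times\mT^{q-2}$ with fibre $\mT^n$, and foliate it by the fibres. Suppose that there is a transverse foliation. By Lemma~\ref{lem-flat}, the bundle then has locally constant transition functions, so it is trivial over the simply connected set $S^2\times\{1\}$. But $S^3\times\mT^{n-1}$ and $S^2\times\mT^n$ have different fundamental groups.

Part (2) is Theorem~\ref{thm-main} together with Proposition~\ref{prop-converse}. For (3), run the induction of Section~\ref{subsec-main} with Proposition~\ref{prop-pont} in place of Proposition~\ref{prop-extend}. \qed

\end{document}
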